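# INTEGRAL-FREE CRITERIA FOR IRRATIONALITY OF EULER'S CONSTANT

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Sondow characterized the rationality of Euler's constant $\gamma$ by an equation between a double integral and the fractional part of $\log S_n$, for certain integers $S_n$. We remove the integral from the criterion. Extending $S_n=S_{n,n}$ to rational numbers $S_{m,n}$, with $(m,n)$ in a strip of width $n^{o(1)}$ along the diagonal, we show the equivalence of four statements.

1. The fractional parts $\{\log S_{m,n}\}$ tend to zero.
2. All but finitely many of them are less than $1/2$.
3. They have only finitely many limit points.
4. The number $\gamma$ is rational.

The proof rests on a rigidity theorem for Pascal's triangle modulo one, and uses long gaps between primes. For the original sequence, we prove that $\gamma$ is rational if and only if $\{\log S_n\}=o(n^{-2})$, and that each of Sondow's corollaries giving a sufficient condition for irrationality has a converse.

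## 1. INTRODUCTION

It is not known whether Euler's constant $\gamma=\lim_{N\to\infty}(H_N-\log N)$, where $H_N=\sum_{k\le N}1/k$, is irrational. In 2002 J. Sondow [11] adapted F. Beukers' integrals [2] for $\zeta(2)$ and $\zeta(3)$ to this problem. Write $d_n=\operatorname{LCM}(1,\dots,n)$, and let $\{t\}$ and $\|t\|$ be the fractional part of $t$ and its distance to the nearest integer. Sondow constructed integrals $I_n$ and positive integers $S_n$ such that $\gamma$ is rational exactly when $\{\log S_n\}=d_{2n}I_n$ for some $n$, or equivalently for all large $n$. In particular, $\gamma$ is irrational if $\{\log S_n\}$ does not tend to zero.

Criteria of the same type were later obtained by T. and Kh. Hessami Pilehrood [5], M. Prévost [9], Sondow [12], Sondow and W. Zudilin [13], and S. S. Khurana [6]. As far as we know, the necessary and sufficient conditions in these papers all contain the remainder term itself, while the conditions on the fractional parts alone are shown only to be sufficient for irrationality.

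The converses are not formal. In Prévost's linear forms, for instance, the coefficient of $\gamma$ is $d_n$. The number $\xi=\sum_{p\text{ prime}}1/d_p$ satisfies $0<\{d_n\xi\}<2/n$, so it is irrational although $\{d_n\xi\}\to0$.

We prove a converse for a thin extension of Sondow's sequence. For $0\le m\le n$ and $n\ge1$, let

$$I_{m,n}:=\int_0^1\!\!\int_0^1\frac{(xy)^n(1-x)^n(1-y)^m}{(1-xy)(-\log xy)}\,dx\,dy .\tag{1}$$

With $c_{ij}:=(-1)^{i+j}\binom ni\binom mj$, define

$$S_{m,n}:=\prod_{\substack{0\le i\le n,\ 0\le j\le m\\ i\ne j}}\left(\frac{(n+i)!}{(n+j)!}\right)^{c_{ij}d_{m+n}/(j-i)} .\tag{2}$$

The exponents are integers, so $S_{m,n}$ is a positive rational number. We have $I_{n,n}=I_n$, and $S_{n,n}=S_n$ by [11, (11) and Lemma 2]. Two-parameter linear forms of this kind already appear in [5]. We use only the pairs in the strip

$$\Sigma:=\{(m,n):\ n\ge16,\ \ n-w(n)\le m\le n\},\qquad w(n):=n^{1/\sqrt{\log\log n}} .$$

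**Rationality Criteria for $\gamma$.** *As $(m,n)$ runs through $\Sigma$, each of these statements implies all the others.*

(a) *$\{\log S_{m,n}\}=d_{m+n}I_{m,n}$ for some pair.*

(b) *This equation holds for all but finitely many pairs.*

(c) *$\gamma$ is rational.*

(d) *$\{\log S_{m,n}\}\to0$.*

(e) *$\{\log S_{m,n}\}<1/2$ for all but finitely many pairs.*

(f) *$\limsup\|\log S_{m,n}\|<1/3$.*

(g) *The numbers $\{\log S_{m,n}\}$ have only finitely many limit points.*

The equivalence of (a), (b) and (c) follows as in [11]. What is new is that each of (d)–(g) forces $\gamma$ to be rational. There is thus a dichotomy: either the fractional parts decay exponentially and $\gamma$ is rational, or they reach $1/2$ infinitely often and $\gamma$ is irrational.

For the diagonal sequence $S_n$ alone, we prove among other things the following two criteria.

*Euler's constant is irrational if and only if $\limsup n^2\|\log S_n\|\ge1/8$.*

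*Fix $\lambda$ with $1/16\le\lambda<1$. Euler's constant is irrational if and only if $\{\log S_{n+1}\}>\lambda\{\log S_n\}$ for infinitely many $n$ with $d_{2n}=d_{2n+2}$.*

We do not decide whether $\gamma$ is irrational. Nor have we been able to shrink the strip in (d) to the diagonal: whether $\{\log S_n\}\to0$, with no rate assumed, implies $\gamma\in\mathbf Q$ remains open.

The integrals are evaluated in §2. In §3 we prove the rigidity theorem, deferring one lemma to the Appendix. The Rationality Criteria follow in §4, and §5 treats the diagonal.

Several ideas are borrowed. Turning a congruence between small numbers into an equation, and handling finitely many limit points by Dirichlet's theorem, are classical in the study of $\xi\alpha^n$ modulo one; see C. Pisot [8] and L. Flatto, J. Lagarias and A. Pollington [3]. Those arguments use a recurrence with bounded coefficients. Here we have one, Pascal's rule, only between consecutive prime powers, and this is the main difficulty. The use of a multiplier vanishing at the zeros of $1+X+Y$ on the torus is suggested by work of D. Lind, K. Schmidt and E. Verbitskiy [7]. For binomial-coefficient multiples of an irrational number along random paths in Pascal's triangle, see T. Adams and K. Petersen [1].

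## 2. EVALUATION OF THE DOUBLE INTEGRALS

**Theorem 1.** *For $0\le m\le n$ and $n\ge1$,*

$$I_{m,n}=\binom{m+n}{m}\gamma+\frac{\log S_{m,n}}{d_{m+n}}-\sum_{i=0}^m\binom ni\binom miH_{n+i}.$$

*Consequently, with $\eta_{m,n}:=d_{m+n}I_{m,n}$,*

$$\log S_{m,n}-\eta_{m,n}\equiv-d_{m+n}\binom{m+n}{m}\gamma\pmod 1.\tag{3}$$

*Proof.* We follow [11] and S. Zlobin's appendix to [12]. Insert in (1) the expansion

$$\frac{(xy)^n}{(1-xy)(-\log xy)}=\sum_{\nu=n}^\infty\int_\nu^\infty(xy)^t\,dt .$$

By positivity we may integrate first in $x$ and $y$, which gives

$$I_{m,n}=\lim_{N\to\infty}\sum_{i,j}c_{ij}\sum_{\nu=n}^{N-1}\int_\nu^\infty\frac{dt}{(t+i+1)(t+j+1)} .$$

For $i=j$, the sum on $\nu$ is

$$H_{N+i}-H_{n+i}=\log N+\gamma-H_{n+i}+o(1).$$

For $i\ne j$, it is

$$\frac1{j-i}\sum_{\nu=n}^{N-1}\log\frac{\nu+j+1}{\nu+i+1}=\log N+\frac1{j-i}\log\frac{(n+i)!}{(n+j)!}+o(1).$$

The formula follows, because $\sum_{i,j}c_{ij}=0$ and $\sum_ic_{ii}=\binom{m+n}m$. As $d_{m+n}H_{n+i}\in\mathbf Z$ for $i\le m$, we get (3). ●

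**Lemma 2.** *We have $0<I_{m,n}<I_{m-1,n}$ for $1\le m\le n$, and $\eta_{m,n}<2^{-n}$ for all but finitely many $(m,n)\in\Sigma$.*

*Proof.* The first assertion is clear from (1). On the open unit square,

$$\frac{x^n(1-x)^n}{1-xy}\le4^{1-n},\qquad y^n(1-y)^m\le\binom{m+n}m^{-1},$$

and the integral of $1/(-\log xy)$ is $\int_0^\infty(t+1)^{-2}dt=1$. Hence $I_{m,n}\le4^{1-n}/\binom{2m}m$. In $\Sigma$ we have $m=n-o(n)$, so the Prime Number Theorem gives $\eta_{m,n}\le(e^2/16)^{n+o(n)}$. Finally, $e^2<8$. ●

## 3. PASCAL'S TRIANGLE MODULO ONE

For large $N$, the function $w(N)$ is increasing, exceeds any fixed power of $\log N$, and satisfies $w(2N)\sim w(N)$. Let $\mathcal T$ be the set of integer pairs $(M,k)$ with $M\ge32$ and $|2k-M|\le w(M/2)$.

Given a real number $\xi$, we consider arrays of real numbers $t_M(k)$, indexed by $(M,k)\in\mathcal T$, with the two properties

$$t_M(k)\equiv d_M\binom Mk\xi\pmod1,\qquad |t_M(k)|\le1,\tag{4}$$

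$$t_{M+1}(k)=t_M(k)+t_M(k-1)\quad\text{if }d_{M+1}=d_M .\tag{5}$$

Equation (5) is required when its three index pairs lie in $\mathcal T$. Modulo one, it is a consequence of (4).

**Theorem 3.** *If some array satisfies (4) and (5) for all large $M$, then $\xi$ is rational.*

The proof takes three lemmas. The first finds long runs of rows on which $d_M$ is constant. The second extracts a rational approximation to $\xi$ from each run, and the third shows that neighboring runs give the same approximation.

We quote the Erdős–Rankin construction ([10]; see [4, §1] for this formulation and a stronger bound): *for large $z$, one can choose a residue class $a_p\bmod p$ for each prime $p\le z$ so that these classes cover all positive integers up to $z(\log z)^{2/3}$.*

**Lemma 4.** *Fix $C>0$. For all large $N$, the interval $[N,N+\sqrt{w(N)}]$ contains more than $C\log N$ consecutive integers $M$ on which $d_M$ is constant.*

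*Proof.* Put $z=\frac13\log w(N)$, $G=\lceil C\log N\rceil$ and $P=\prod_{p\le z}p=w(N)^{1/3+o(1)}$. Since

$$z(\log z)^{2/3}\sim\tfrac13\log N\,(\log\log N)^{1/6},$$

there are classes $a_p$ covering $1,\dots,G$. If $M_0\equiv-a_p\pmod p$ for all $p\le z$, then each member of the block $M_0+1,\dots,M_0+G$ has a prime factor $\le z$.

The first $\lfloor z\rfloor+1$ such integers $M_0\ge N$ give disjoint blocks, all contained in $(N,N+\sqrt{w(N)}]\subset(N,2N)$. Each prime $p\le z$ has at most one power in $(N,2N)$. So one of the blocks contains no prime power, and for it $d_{M_0}=d_{M_0+G}$. ●

Put $r=r(N):=\lceil4\log N\rceil$. Call $N$ *good* if $d_M$ is constant for $2N-r\le M\le2N+4r$. By Lemma 4, applied to $2N$ with $C=25$,

$$\text{for every large $N$ there is a good $N'$ with } N<N'\le N+\sqrt{w(N)}.\tag{6}$$

From now on we write $q_N:=d_{2N}\binom{2N}N$.

**Lemma 5.** *There are absolute constants $c_0,N_0$ with the following property. Let $N\ge N_0$ be good, and let (4) and (5) hold within the rows $2N-r\le M\le2N+4r$. Then there exist a rational number $\rho_N$ and a positive integer $K_N\le\exp(c_0\log^2N)$ such that*

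$$K_Nd_{2N}\binom{2N}k\rho_N\in\mathbf Z\quad\text{for }|k-N|\le w(N)/4,\tag{7}$$

$$q_N|\xi-\rho_N|\le\exp(c_0\log^2N).\tag{8}$$

We prove this in the Appendix.

**Lemma 6.** *If $N$ is large, $N<N'\le N+\sqrt{w(N)}$, and both $N$ and $N'$ satisfy the hypotheses of Lemma 5, then $\rho_N=\rho_{N'}$.*

*Proof.* Put $W=w(N)$, $h=N'-N$, $j=\lfloor W/5\rfloor$ and

$$Z(k):=K_NK_{N'}d_{2N'}\binom{2N'}k(\rho_{N'}-\rho_N).$$

We have $\binom{2N'}k=\sum_i\binom{2h}i\binom{2N}{k-i}$ and $j+h\le W/4$. So (7), for $N$ and for $N'$, shows that $Z(k)\in\mathbf Z$ when $|k-N'|\le j$. Also $q_{N'}/q_N\le4^h(2N')^{2h}$, so (8) gives

$$|Z(N')|\le\exp\bigl(O(\sqrt W\log N)\bigr)<2^j.\tag{9}$$

We now use von Szily's identity

$$\sum_{|i|\le j}(-1)^i\binom{2j}{j+i}\binom{2N'}{N'+i}=\binom{2N'}{N'}\prod_{i=1}^j\frac{j+i}{N'+i},$$

both sides of which equal $\pi^{-1}\int_0^\pi(2\sin\varphi)^{2j}(2\cos\varphi)^{2N'}d\varphi$. It shows that

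$$Z(N')\prod_{i=1}^j\frac{j+i}{N'+i}=\sum_{|i|\le j}(-1)^i\binom{2j}{j+i}Z(N'+i)\in\mathbf Z .$$

Each factor of the product lies in $(0,1/2)$. By (9), this integer has absolute value less than $1$. Hence $Z(N')=0$. ●

*Proof of Theorem 3.* By (6) and Lemma 6, $\rho_N$ has the same value $\rho$ for all large good $N$. Letting $N\to\infty$ in (8) gives $\xi=\rho$. ●

## 4. RATIONALITY CRITERIA FOR $\gamma$

To $(M,k)\in\mathcal T$ we attach the pair

$$m=\min(k,M-k),\qquad n=\max(k,M-k).$$

It lies in $\Sigma$, and $d_M\binom Mk=d_{m+n}\binom{m+n}m$. When (4) holds and $d_{M+1}=d_M$, the *defect*

$$\delta:=t_M(k)+t_M(k-1)-t_{M+1}(k)$$

is an integer. To verify (5), it is therefore enough to show that $|\delta|<1$.

**Lemma 7.** *Let $h$ be a positive integer, and let $\alpha\le\beta$ satisfy $[2\alpha-\beta,\,2\beta-\alpha]\subset(-1,1)$. Suppose that, for all but finitely many $(m,n)\in\Sigma$, the number $h\log S_{m,n}$ is congruent modulo one to some $\sigma_{m,n}\in[\alpha,\beta]$. Then $\gamma$ is rational.*

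*Proof.* Put $t_M(k)=\sigma_{m,n}-h\eta_{m,n}$. Since $[\alpha,\beta]\subset(-1,1)$ and $\eta_{m,n}\to0$, congruence (3) gives (4) for large $M$, with $\xi=-h\gamma$. The defects lie within $o(1)$ of $[2\alpha-\beta,2\beta-\alpha]$, so they vanish for large $M$. Apply Theorem 3. ●

**Theorem 8 (Rationality Criteria for $\gamma$).** *Statements (a)–(g) of the Introduction are equivalent.*

*Proof.* If $\gamma$ is rational, then $d_{m+n}\gamma\in\mathbf Z$ for large $n$, and (3) and Lemma 2 give (b). Statement (b) implies (a) and, by Lemma 2, (d). By (3), (a) implies (c). Clearly (d) implies (e), (f) and (g). It remains to deduce (c) from each of these three.

Assume (e), and put $t_M(k)=\{\log S_{m,n}\}-\eta_{m,n}$. For large $M$, (4) holds with $\xi=-\gamma$. A defect has the form

$$\delta=(u_1+u_2-u_3)-(\eta_1+\eta_2-\eta_3),$$

where $u_1,u_2,u_3\in[0,1/2)$ are fractional parts, the $\eta_i$ are the corresponding values of $\eta_{m,n}$, and the index $3$ refers to $(M+1,k)$. Thus $\delta>-1/2-o(1)$.

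If $(m,n)$ is attached to $(M+1,k)$, then $(m-1,n)$ is attached to one of $(M,k)$ and $(M,k-1)$. Since $d_{M+1}=d_M$, Lemma 2 gives $\eta_3<\eta_1+\eta_2$, whence $\delta<1$. So (5) holds for large $M$, and Theorem 3 gives (c).

Under (f), apply Lemma 7 with $h=1$ and a suitable $\beta=-\alpha<1/3$.

Under (g), Dirichlet's theorem on simultaneous approximation provides $h\ge1$ with $\|hu\|\le1/5$ for every limit point $u$. Then Lemma 7 applies with $\beta=-\alpha=1/4$. ●

**Corollary 9.** *Suppose that $\gamma$ is irrational.*

(i) *No arc of $\mathbf R/\mathbf Z$ of length less than $1/3$ contains $\log S_{m,n}$ for all but finitely many $(m,n)\in\Sigma$.*

(ii) *If $\gamma$ has finite irrationality exponent $\mu$, and $T>\mu$, then for every large $N$ there is a pair $(m,n)\in\Sigma$ with $N\le n\le TN$ and $\{\log S_{m,n}\}\ge1/2$.*

*Proof.* (i) Lift the arc to an interval $[\alpha,\beta]$ with $2\alpha-\beta\in(-1,0]$. Then $2\beta-\alpha\le3(\beta-\alpha)<1$, and Lemma 7 applies.

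(ii) Choose $\mu<\mu'<T'<T$, and suppose that there is no such pair for some large $N$. The array used for (e) then satisfies (4) and (5) within the rows $2N\le M\le2T'N$. By (6) and Lemma 6, $\rho_\nu$ has a single value $\rho$ along a chain of good numbers $\nu$ running from $N+o(N)$ to $T'N+o(N)$.

Now $q_\nu=(2e)^{2\nu+o(\nu)}$. By (7) at the start of the chain, the denominator $q$ of $\rho$ is at most $(2e)^{2N+o(N)}$. By (8) at its end, $|\gamma+\rho|\le(2e)^{-2T'N+o(N)}$. For large $N$ this contradicts $|\gamma+\rho|\gg q^{-\mu'}$. ●

## 5. CRITERIA INVOLVING $S_n$ ALONE

**Theorem 10.** *Each of the following is equivalent to the rationality of $\gamma$.*

(i) *$\limsup n^2\|\log S_n\|<1/8$.*

(ii) *For some $\lambda\in(0,1)$, the inequality $\|\log S_n\|\le\lambda^n$ holds along a sequence $n_1<n_2<\cdots$ with $n_{j+1}/n_j\to1$.*

(iii) *For some $\lambda\in(0,1)$, we have $\{\log S_{n+1}\}\le\lambda\{\log S_n\}$ for all large $n$ with $d_{2n}=d_{2n+2}$.*

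*If $\gamma$ is rational, then (iii) holds with $\lambda=1/16$.*

*Proof.* Write $u_n=\{\log S_n\}$ and $\eta_n=d_{2n}I_n$. If $\gamma$ is rational, then $u_n=\eta_n<2^{-n}$ for large $n$. Since $I_{n+1}<I_n/16$ by (1), all three conditions hold, the last with $\lambda=1/16$.

For the converses, let $\varepsilon_n\equiv q_n\gamma\pmod1$ with $|\varepsilon_n|\le1/2$. By (3), $|\varepsilon_n|\le\|\log S_n\|+2^{-n}$ for large $n$. If $U,V$ are positive integers with $Uq_{n'}=Vq_n$, then $U\varepsilon_{n'}-V\varepsilon_n\in\mathbf Z$. Therefore

$$U|\varepsilon_{n'}|+V|\varepsilon_n|<1\quad\Longrightarrow\quad\varepsilon_{n'}/q_{n'}=\varepsilon_n/q_n.\tag{10}$$

Suppose that (10) applies to all large consecutive terms $n<n'$ of an infinite sequence. Then $\varepsilon_n/q_n$ is eventually constant along that sequence, and tends to $0$. So some $\varepsilon_n$ vanishes, and $\gamma$ is rational.

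Assume (i). We have

$$(n+1)q_{n+1}=2(2n+1)\frac{d_{2n+2}}{d_{2n}}\,q_n.\tag{11}$$

Here $d_{2n+2}/d_{2n}\le2n+1$ unless $n+1$ is a power of $2$. In that case the quotient is at most $2(2n+1)$, and we divide (11) by $2$. Thus, for $n'=n+1$, we can always take $U\le n+1$ and $V\le2(2n+1)^2$. So (10) applies for all large $n$.

Assume (ii). Take $n=n_j$, $n'=n_{j+1}$ and $h=n'-n=o(n)$. Then $Uq_{n'}=Vq_n$ with

$$U=\binom{n'}h^2,\qquad V=\frac{d_{2n'}}{d_{2n}}\binom{2n'}{2h}\binom{2h}h.$$

Both are $e^{o(n)}$, by Stirling's formula and the Prime Number Theorem. Again (10) applies.

Assume (iii). Use Lemma 4 with $2N$ in place of $N$, and with $C$ large in terms of $\lambda$. Along the resulting run, $u_n$ shrinks by a factor $\lambda$ or less at each step. Hence, for each large $N$, there is an $n=N+o(N)$ with $d_{2n}=d_{2n+2}$ and $u_{n+1}\le u_n\le N^{-2}$. By (3) and (11), the number

$$(n+1)(u_{n+1}-\eta_{n+1})-(4n+2)(u_n-\eta_n)$$

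is an integer. It is $O(1/N)$, so it is zero. It follows that $(4n+2)(u_n-\eta_n)\le(n+1)u_n$, and so $u_n\le2\eta_n<2^{1-n}$. These values of $n$ form a sequence as in (ii). ●

**Corollary 11.** *Each sufficient condition for the irrationality of $\gamma$ in* [11, Corollaries 6, 7 and 8] *is also necessary.*

*Proof.* Let $\gamma$ be irrational. As (i) fails, $\{\log S_n\}\ge1/(9n^2)$ infinitely often. This implies the condition of Corollary 6 in [11], namely that $\{\log S_n\}\ge2^{-n}$ infinitely often, and the three conditions of Corollary 7 there. As (iii) fails for $\lambda=1/16$, we have $\{\log S_n\}<16\{\log S_{n+1}\}$ for infinitely many $n$ with $d_{2n}=d_{2n+2}$. This gives the condition of Corollary 8 in [11]. ●

## APPENDIX. AN IDENTITY OF CAUCHY AND PROOF OF LEMMA 5

On functions of an integer $k$, define the operators

$$(Xf)(k)=f(k-1),\qquad(\theta f)(k)=kf(k),\qquad\Phi=1+X+X^2,\qquad D=(1+X)\theta-2NX.$$

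Thus $(Df)(k)=kf(k)-(2N-k+1)f(k-1)$, and $D$ annihilates $b(k):=\binom{2N}k$. For any polynomial $P$ we have $\theta P(X)=P(X)\theta+XP'(X)$. This gives

$$\Phi^{r+1}D=D\Phi^{r+1}-(r+1)X(1+X)(1+2X)\Phi^r,\tag{12}$$

$$(1+X)^jD=\theta(1+X)^{j+1}-(2N+j+1)X(1+X)^j.\tag{13}$$

We also need Cauchy's identity

$$5X(1+X)\Phi=(1+X)^5-X^5-1.\tag{14}$$

Its usefulness is that the factor $5$ on the left exceeds the number of terms on the right.

*Proof of Lemma 5.* Put $W=w(N)$, $s=r+1$ and $t=t_{2N}$. All implied constants are absolute. The rows in question are defined for $|k-N|\le W/3$. As $r=o(W)$, operators of degree $O(r)$ in $X$ may be applied to them freely at the points of

$$J:=\{k:\ |k-N|\le W/4\}.$$

By (4), the functions

$$a:=d_{2N}\xi\,b-t\qquad\text{and}\qquad f:=Da=-Dt$$

take integer values, and $|f|\le2N+1$.

*Step 1: $\Phi^sf=0$ on $J$.* Since $N$ is good, (5) gives $(1+X)^jt_{2N-r}=t_{2N-r+j}$ for $0\le j\le5r$. Raise (14) to the $r$th power and apply it to $t_{2N-r}$. The left side becomes $5^rX^r\Phi^rt$. The right side is a sum of $3^r$ terms $\pm X^{5i}t_{2N-r+5j}$, each bounded by $1$. Hence

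$$|\Phi^rt|\le(3/5)^r\le N^{-2}$$

on $J$ and within distance $O(r)$ of it. By (12),

$$|\Phi^sf|\le\bigl(3(2N+1)+6s\bigr)N^{-2}<1$$

on $J$. As $\Phi^sf$ takes integer values, it vanishes there.

*Step 2: the form of $f$.* Since $\Phi^s$ divides $(1-X^3)^s$, there are polynomials $F_0,F_1,F_2$ of degree less than $s$ such that $f(N+i)=F_c(i)$ whenever $N+i\in J$ and $i\equiv c\pmod3$. Newton's interpolation formula gives

$$F_c(i)=\sum_{j<s}A_{c,j}\binom{(i-c)/3}{j},\qquad A_{c,j}\in\mathbf Z,\quad|A_{c,j}|\le2^j(2N+1).$$

Call the sum of the absolute values of the coefficients of a polynomial its *length*. The binomial coefficient above equals $\prod_{l<j}(i-c-3l)/(3^jj!)$, which has length at most $1$. So $F_c$ has length at most $2^s(2N+1)=N^{O(1)}$.

Let $\omega$ be a primitive cube root of unity. Then

$$f(N+i)=\sum_{\zeta^3=1}\zeta^iF^{(\zeta)}(i),\qquad F^{(\zeta)}:=\frac13\sum_{c=0}^2\zeta^{-c}F_c .$$

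The operator $\Phi^s$ annihilates the terms with $\zeta\ne1$, and it multiplies the leading coefficient of $F^{(1)}$ by $3^s$. So $F^{(1)}=0$ by Step 1. With $F=F^{(\omega)}$ and $K=K_N:=3^ss!$, we obtain

$$f(N+i)=2\operatorname{Re}\bigl(\omega^iF(i)\bigr)\quad\text{for }N+i\in J.$$

The polynomial $KF$ has coefficients in $\mathbf Z[\omega]$. Its length, and $K$ itself, are at most $\exp(O(\log^2N))$.

*Step 3: division by $D$.* For a polynomial $U$, and with $k=N+i$, we have $D(\omega^iU)=\omega^i\widetilde DU$, where

$$(\widetilde DU)(i):=(N+i)U(i)-\omega^{-1}(N+1-i)U(i-1).$$

For $j<s$, the polynomial $\widetilde D(i^j)$ has coefficients in $\mathbf Z[\omega]$, degree $j+1$ and length $N^{O(1)}$. Its leading coefficient is $1+\omega^{-1}=-\omega$, a unit of $\mathbf Z[\omega]$. Cancelling leading terms one at a time, we can therefore write

$$KF=\widetilde DU+\kappa,$$

with $\kappa$ and the coefficients of $U$ in $\mathbf Z[\omega]$. There are fewer than $s$ cancellations, and each multiplies the length of the remainder by at most $N^{O(1)}$. So $|\kappa|$ and the length of $U$ are at most $\exp(O(\log^2N))$.

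Define the integer-valued functions

$$v(N+i):=2\operatorname{Re}\bigl(\omega^iU(i)\bigr),\qquad f_0(N+i):=2\operatorname{Re}(\kappa\omega^i),\qquad g:=Ka-v.$$

Then $Dg=f_0$ on $J$. The function $f_0$ has period $3$ and satisfies $(1+X)f_0=-X^2f_0$.

*Step 4: $f_0=0$.* Let $\ell$ be a prime with $3<\ell\le W/12$. Choose $0\le j<\ell$ such that $\ell\mid2N+j+1$. Apply (13) to $g$, and evaluate at a multiple $k$ of $\ell$ in $[N,N+3\ell)$. Only points of $J$ are involved, and the right side is divisible by $\ell$. The left side is

$$\bigl((1+X)^jf_0\bigr)(k)=(-1)^jf_0(k-2j).$$

The three choices of $k$ represent all classes modulo $3$, so $\ell$ divides every value of $f_0$.

The product of these primes $\ell$ is $\exp(W/12+o(W))$, whereas $|f_0|\le2|\kappa|\le\exp(O(\log^2N))$. Since $W/\log^2N\to\infty$, we conclude that $f_0=0$ for large $N$.

*Step 5: conclusion.* Now $Dg=0$ on $J$, so $g/b$ is constant there. Write this rational constant as $Kd_{2N}\rho_N$. Since $g$ takes integer values, (7) holds. Finally,

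$$q_N(\xi-\rho_N)=t(N)+a(N)-\frac{g(N)}K=t(N)+\frac{v(N)}K.$$

As $|t(N)|\le1$ and $|v(N)|\le2|U(0)|\le\exp(O(\log^2N))$, this proves (8). ●
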